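\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, fullpage, enumitem, tikz, hyperref}

\title{Classification of large signed graphs\\with smallest eigenvalue just below $-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\maketitle

\begin{abstract}
We classify, with finitely many exceptions, the connected signed graphs with smallest eigenvalue in $(-\lambda^*,-2)$, where $\lambda^*\approx 2.01980$. Each arises from a rooted graph on at most $10$ vertices by one explicit construction. This answers the question of Jiang and Polyanskii about large signed graphs in this range. The underlying structure theorem holds for every bound below $\lambda'\approx 2.02124$ and fails at $\lambda'$. The proofs use no computer search.
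\end{abstract}

\section{Introduction}

A \emph{signed graph} $\Sigma$ is a simple graph whose edges are labeled $+1$ or $-1$. Its eigenvalues are those of its signed adjacency matrix $A$, and an ordinary graph is a signed graph with only positive edges. \emph{Switching} at a vertex negates the edges at that vertex and preserves the spectrum. Describing the connected graphs and signed graphs whose smallest eigenvalue $\lmin$ exceeds a given bound is a classical problem of spectral graph theory. Let $\rho$ be the real root of $x^3=x+1$, and put
\[
    \lambda^*=\rho^{1/2}+\rho^{-1/2}\approx 2.01980.
\]
The following table records the known classifications.

\begin{center}
\begin{tabular}{cccc}
    $\lmin$ & greater than $-2$ & equal to $-2$ & in $(-\lambda^*,-2)$\\
    \hline
    graphs & \cite{DC79} & \cite{CGSS76} & \cite{AJ}\\
    signed graphs & \cite{GKMST15} & \cite{CGSS76} & open
\end{tabular}
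\end{center}

In 1976, Cameron, Goethals, Seidel and Shult \cite{CGSS76} used root systems to handle the bound $-2$: a connected graph or signed graph with $\lmin\ge-2$ is represented in $D_n$ or in $E_8$. Doob and Cvetkovi\'c \cite{DC79} treated strict inequality for graphs, and Greaves, Koolen, Munemasa, Sano and Taniguchi \cite{GKMST15} did so for signed graphs. Answering a question of Bussemaker and Neumaier \cite{BN92}, Jiang and Polyanskii \cite{JP25} proved that the condition $\lmin\ge-\lambda$ has finitely many minimal forbidden subgraphs exactly when $\lambda<\lambda^*$. Their interest in signed graphs came from spherical two-distance sets \cite{JTYZZ23}. For a recent structure theory of signed graphs with fixed smallest eigenvalue, see Cao, Koolen, Liu and Yang \cite{CKLY26}.

In the last section of \cite{JP25}, Jiang and Polyanskii asked for a classification of the connected graphs and signed graphs with $\lmin\in(-\lambda^*,-2)$, and in particular of those with sufficiently many vertices. Acharya and Jiang \cite{AJ} solved the problem for graphs by a computer-assisted proof, finding $794$ infinite families and $4752$ further graphs. To our knowledge the signed problem has remained open. We solve it for all sufficiently large signed graphs. We do not list the finitely many exceptions.

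By a subgraph we always mean an induced one.

\begin{definition}[Signed line graph]\label{def:line}
    Let $X\subseteq\{\pm e_i\pm e_j : i\ne j\}\subseteq\R^n$ contain no two opposite vectors. The \emph{signed line graph} $L(X)$ has vertex set $X$, and $A_{xy}=\ip xy$ for $x\ne y$. We identify a simple graph $H$ on $[n]$ with a set containing one of $\pm(e_i-e_j)$ for each edge $ij$. The choice of signs affects $L(H)$ only by switching.
\end{definition}

\begin{definition}[Spur]
    A \emph{tip} of $X$ is a set $K=\{i,j,k\}$ such that, up to sign, the vectors of $X$ that do not vanish on $K$ are exactly $e_i-e_j$, $e_j-e_k$ and $e_k-e_l$, for some $l\notin K$. A \emph{spur} at $K$ is a new vertex adjacent only to the last of these three vectors. A \emph{spurred line graph} is obtained from $L(X)$ by adding one spur at each of zero or more disjoint tips.
\end{definition}

Given a connected graph $H$ with a root $r$ and an integer $\ell\ge3$, extend $H$ by a pendant path $v_1\dots v_\ell r$. We write $E(H,r,\ell)$ for the signed line graph of the result, with a spur at $\{v_1,v_2,v_3\}$; see Figure~\ref{fig:E}.

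\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8, thick, vertex/.style={circle, draw, fill=white, inner sep=0pt, minimum width=4pt}]
    \fill[gray!20] (8.4,0) ellipse (1.4 and .8);
    \draw (0,0)--(4,0) (2,0)--(2,1) (6,0)--(7.6,.35) (6,0)--(7.6,-.35) (7.6,.35)--(7.6,-.35);
    \draw[dotted] (4,0)--(6,0);
    \foreach \x/\y in {0/0,1/0,2/0,3/0,4/0,6/0,2/1,7.6/.35,7.6/-.35} {\node[vertex] at (\x,\y) {};}
    \node at (8.7,0) {$L(H)$};
    \node[right] at (2,1) {spur};
\end{tikzpicture}
\caption{The signed graph $E(H,r,\ell)$. The horizontal path has $\ell$ vertices.}
\label{fig:E}
\end{figure}

\begin{definition}[Light rooted graph]
    For a connected graph $H$ with root $r$, let
    \[
        \kappa(H,r)=\min_{f(r)=1}\Big(\sum_{uv\in E(H)}(f(u)-f(v))^2+(\lambda^*-2)\sum_{v\in V(H)}f(v)^2\Big),
    \]
    where $f$ ranges over real functions on $V(H)$. We call $(H,r)$ \emph{light} if $\deg r\ne1$ and $\kappa(H,r)<\sqrt\rho-1$.
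\end{definition}

The \emph{tree order} of $\Sigma$ is the largest number of vertices of a tree $T$ such that $L(T)$ is a subgraph of $\Sigma$, up to switching.

\begin{theorem}\label{thm:main}
    With finitely many exceptions, the connected signed graphs with smallest eigenvalue in $(-\lambda^*,-2)$ are, up to switching, exactly the signed graphs $E(H,r,\ell)$ with $(H,r)$ light and $|H|+\ell\ge10$. Every light rooted graph has at most $10$ vertices, and every exception has tree order at most $16$.
\end{theorem}

We deduce this from a structure theorem that remains valid past $\lambda^*$. Let $\sigma'$ be the positive root of $x^4+x^3=x^2+2$, and put $\lambda'=\sigma'+1/\sigma'\approx2.02124$. This value also appears, for unsigned graphs, in the concluding remarks of \cite{AJ}.

\begin{theorem}\label{thm:structure}
    For every $\lambda<\lambda'$ there is $n_0$ such that every connected signed graph with $\lmin\ge-\lambda$ and tree order at least $n_0$ is a spurred line graph, up to switching. For $\lambda=\lambda^*$ one can take $n_0=17$.
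\end{theorem}

Both $\lambda'$ and $17$ are best possible.

Our strategy has a parallel in the classification of equiangular lines by Gossett, Jiang, Teets and Wellner \cite{GJTW26}. They study a class closed under subgraphs and switching by showing that a large generic member has an essentially unique normal form, and then examining how a graph can be extended by one vertex. Our normal form is the line graph of a tree, on which each further vertex determines an integer function that is unique up to a constant. In \cite{GJTW26} and \cite{AJ}, extensions are enumerated by computer. We instead compare every tree with a path, using a discrete rearrangement argument of Faber--Krahn type (cf.\ Friedman \cite{F93}).

Section~\ref{sec:main} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:structure}. Section~\ref{sec:forb} determines which extensions of the line graph of a large tree are forbidden, and Section~\ref{sec:structure} proves Theorem~\ref{thm:structure}. Section~\ref{sec:open} discusses unsigned graphs, sharpness and an open problem.

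\section{Proof of main theorem}\label{sec:main}

Fix $\lambda>2$. Put $\eps=\lambda-2$, and define $\sigma>1$ by $\sigma+1/\sigma=\lambda$. For $X$ as in Definition~\ref{def:line}, let $B$ be the matrix whose columns are the vectors of $X$, and let $P=\eps(\eps I+BB^\top)^{-1}$.

\begin{definition}[Cost and potential]
    The \emph{cost} of $\phi\in\R^n$ is
    \begin{equation}\label{eq:cost}
        c_X(\phi)=\min_{f\in\R^n}\Big(|\phi-f|^2+\frac1\eps\sum_{x\in X}\ip xf^2\Big)=\phi^\top(I-P)\phi,
    \end{equation}
    where the minimum is attained at $f=P\phi$. A vertex $z$ outside a subgraph $L(X)$ has \emph{potential} $\phi$ if $A_{zx}=\ip\phi x$ for all $x\in X$.
\end{definition}

For example, a spur at $K$ has potential $\one_K$, after switching at the spur if necessary.

\begin{lemma}\label{lem:schur}
    Suppose that $\Sigma$ consists of $L(X)$ and a set $Z$ of vertices with potentials $\phi_z$. Define a matrix $C$ on $Z$ by
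    \[
        C_{zz}=\lambda-c_X(\phi_z),\qquad C_{zz'}=A_{zz'}-\ip{\phi_z}{\phi_{z'}}+\phi_z^\top P\phi_{z'}\quad(z\ne z').
    \]
    Then $\lmin(\Sigma)\ge-\lambda$ if and only if $C\succeq0$, and $\lmin(\Sigma)>-\lambda$ if and only if $C\succ0$.
\end{lemma}

\begin{proof}
    The block of $A+\lambda I$ indexed by $X$ is $\eps I+B^\top B\succ0$. Since $B(\eps I+B^\top B)^{-1}B^\top=I-P$, its Schur complement is $C$.
\end{proof}

In particular, a spurred line graph has $\lmin\ge-\lambda$ if and only if $\Phi^\top P\Phi\succeq(3-\lambda)I$, where the columns of $\Phi$ are the indicator vectors of the tips carrying spurs. This supplies the converse to Theorem~\ref{thm:structure}. We will also use that, for $s=\pm1$,
\begin{equation}\label{eq:two}
    C_{zz}+2sC_{zz'}+C_{z'z'}=2\lambda+2sA_{zz'}-c_X(\phi_z+s\phi_{z'}).
\end{equation}

For the path $P_n$, with vectors $e_i-e_{i+1}$, the matrix $G=(\eps I+B^\top B)^{-1}$ has the positive entries
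\[
    G_{jk}=\frac{(\sigma^j-\sigma^{-j})(\sigma^{n-k}-\sigma^{k-n})}{(\sigma-\sigma^{-1})(\sigma^n-\sigma^{-n})}\qquad(1\le j\le k<n).
\]
Hence the cost of $\one_{[k]}$ on $P_n$ is
\begin{equation}\label{eq:ck}
    c_k(n)=G_{kk}=\big(\sigma^{-1}+\sigma^{-3}+\dots+\sigma^{1-2k}\big)\Big(1-\frac{\sigma^{2k}-1}{\sigma^{2n}-1}\Big).
\end{equation}
This quantity increases with $n$, satisfies $c_k(n)=c_{n-k}(n)$, and increases with $k$ for $k\le n/2$. When $\lambda=\lambda^*$ we have $\sigma^6=\sigma^2+1$, and so
\begin{equation}\label{eq:limit}
    \lim_{n\to\infty}c_3(n)=\sigma^{-1}+\sigma^{-3}+\sigma^{-5}=\lambda^*.
\end{equation}

Write $f^*$ for the non-increasing rearrangement of a vector $f$.

\begin{lemma}\label{lem:rearrange}
    If $H$ is a connected graph on $n$ vertices, then $c_H(\phi)\ge\sum_{k<n}(\phi^*_k-\phi^*_{k+1})^2c_k(n)$.
\end{lemma}

\begin{proof}
    Given $f$, order the vertices so that $f$ is non-increasing, and put $d_i=f^*_i-f^*_{i+1}$. Let $m_i\ge1$ be the number of edges between the first $i$ vertices and the rest. The difference of $f$ along an edge is the sum of the gaps $d_i$ that the edge crosses. Therefore
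    \begin{equation}\label{eq:gaps}
        \sum_{uv\in E(H)}(f(u)-f(v))^2\ge\sum_{i<n}m_id_i^2.
    \end{equation}
    Also $|\phi-f|\ge|\phi^*-f^*|$. Thus $c_H(\phi)\ge c_{P_n}(\phi^*)=g^\top Gg$, where $g_k=\phi^*_k-\phi^*_{k+1}\ge0$. Now discard the off-diagonal terms.
\end{proof}

We next show that bounding the tree order leaves only finitely many signed graphs.

\begin{proposition}\label{prop:finite}
    For every $n$, only finitely many connected signed graphs with $\lmin\ge-\lambda'$ have tree order less than $n$.
\end{proposition}

\begin{proof}
    A shortest path with $n-1$ vertices is $L(P_n)$ up to switching, so the diameter is bounded. Consider the neighbors of a vertex. No five are pairwise non-adjacent, as otherwise $\lmin\le-\sqrt5$. No four are pairwise negatively adjacent, as otherwise $\lmin\le-3$. No $n-1$ are pairwise positively adjacent, as they would form $L(K_{1,n-1})$. Ramsey's theorem now bounds the degree.
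\end{proof}

For the rest of this section, $\lambda=\lambda^*$, so that $\sigma=\sqrt\rho\approx1.150964$. That the condition in (a) below does not depend on $\ell$ was first observed, in a different form, in \cite{AJ}.

\begin{proposition}\label{prop:light}
    Let $(H,r)$ be a connected rooted graph, and let $\ell\ge3$.
    \begin{enumerate}[label=(\alph*)]
        \item $\lmin(E(H,r,\ell))>-\lambda^*$ if and only if $\kappa(H,r)<\sigma-1$.
        \item $\lmin(E(H,r,\ell))<-2$ if and only if $|H|+\ell\ge10$.
        \item If $(H,r)$ is light, then $|H|\le10$.
    \end{enumerate}
\end{proposition}

\begin{proof}
    Let $H'$ be $H$ with the pendant path added, let $n=|H|+\ell$, and let $K=\{v_1,v_2,v_3\}$.

    (a) By Lemma~\ref{lem:schur}, the condition is $c_{H'}(\one_K)<\lambda^*$. Minimizing in \eqref{eq:cost} first over the values on $V(H)\setminus\{r\}$ gives $c_{H'}(\one_K)=F(\kappa(H,r))$, where
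    \[
        F(t)=\min_{f\in\R^{\ell+1}}\Big(\sum_{i\le\ell}(\one_{[3]}(i)-f_i)^2+\frac1\eps\sum_{i\le\ell}(f_i-f_{i+1})^2+\frac t\eps f_{\ell+1}^2\Big)\qquad(t>0).
    \]
    The minimizer solves a linear system whose matrix is irreducible and positive definite with non-positive off-diagonal entries. Such a matrix has a positive inverse, so $f_{\ell+1}>0$. Hence the continuous function $F$ is strictly increasing.

    Let $\kappa_j$ be the value of $\kappa$ for $P_j$ rooted at an end. Then $\kappa_1=\eps$ and $\kappa_{j+1}=\eps+\kappa_j/(1+\kappa_j)$, which gives
    \[
        \kappa_j=(\sigma-1)\,\frac{1-\sigma^{-2j}}{1+\sigma^{1-2j}}.
    \]
    As $F(\kappa_j)=c_3(\ell+j)$, letting $j\to\infty$ in \eqref{eq:limit} yields $F(\sigma-1)=\lambda^*$.

    (b) The vector $\psi=\one_K-\frac3n\one$ is a potential of the spur. It lies in the column space of $B$, and $|\psi|^2=3-9/n$. The quadratic form of $A+2I$ is $(y,t)\mapsto|By+t\psi|^2+(9/n-1)t^2$, which takes a negative value exactly when $n\ge10$.

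    (c) Suppose that $h=|H|\ge11$ and $\deg r\ge2$. By truncation, the minimizer $f$ for $\kappa(H,r)$ takes values in $[0,1]$, so we may order the vertices as in Lemma~\ref{lem:rearrange} with $r$ first. Of two edges at $r$, one crosses the first gap and the other crosses the first two. Every later gap is crossed by some edge, so
    \[
        \sum_{uv\in E(H)}(f(u)-f(v))^2\ge d_1^2+(d_1+d_2)^2+\sum_{i\ge3}d_i^2.
    \]
    The right side is the corresponding sum for a path carrying the values $f_2^*,f_1^*,f_3^*,\dots,f_h^*$. Thus $\kappa(H,r)\ge\eps/(1+\eps)+\kappa_{h-1}$. Since $\kappa_{h-1}\ge\kappa_{10}>0.1327$ and $\eps/(1+\eps)>0.0194$, this exceeds $\sigma-1$.
\end{proof}

\begin{lemma}\label{lem:ground}
    Let $H$ be a connected graph, $K$ a set of three vertices, and $u$ a non-negative function on $V(H)$ with minimum $a$. Then
    \[
        |\one_K-u|^2+\frac1\eps\Big(a^2+\sum_{ij\in E(H)}(u_i-u_j)^2\Big)\ge\lambda^*.
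    \]
\end{lemma}

\begin{proof}
    Attach a pendant path with $N$ new vertices at a vertex where $u=a$, and extend $u$ by zero. By \eqref{eq:cost} and Lemma~\ref{lem:rearrange}, the left side is at least $c_3(|H|+N)$. Let $N\to\infty$ and use \eqref{eq:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:structure}]
    By Propositions~\ref{prop:finite} and~\ref{prop:light}, it suffices to show that a connected $\Sigma$ with $\lmin\in(-\lambda^*,-2)$ and tree order at least $17$ is some $E(H,r,\ell)$ with $\deg r\ne1$, up to switching.

    By Theorem~\ref{thm:structure}, we may assume that $\Sigma$ is $L(X)$ with spurs. There is a spur, say at $K$, because $\lmin(L(X))\ge-2$. Let $H'$ be the connected simple graph whose edges are the supports of the vectors of $X$.

    By Lemma~\ref{lem:schur}, $c_X(\one_K)<\lambda^*$. Let $f$ attain this cost, put $u_i=|f_i|$, and let $a=\min_iu_i$. Then $|\one_K-u|\le|\one_K-f|$. For $x\in X$ with support $ij$, the number $\ip xf^2$ is either $(u_i-u_j)^2$ or $(u_i+u_j)^2$, and the latter is at least $(u_i-u_j)^2+a^2$. Lemma~\ref{lem:ground} forces $a>0$ and the first alternative for every $x$. After negating the coordinates at which $f$ is negative, every vector of $X$ therefore has the form $e_i-e_j$. So we may take $X=H'$.

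    Suppose that there is a second spur, at $K'$, and put $\psi=\one_K-\one_{K'}$. By \eqref{eq:two}, $c_{H'}(\psi)<2\lambda^*$. The minimizer $f=P\psi$ has sum zero, since $P\one=\one$. Hence its positive part $f_+$ and its negative part $f_-$ both vanish somewhere. Apply the inequality
    \[
        (s-t)^2\ge(s_+-t_+)^2+(s_--t_-)^2
    \]
    to every term of \eqref{eq:cost}, and then apply Lemma~\ref{lem:ground} to $(K,f_+)$ and to $(K',f_-)$. We obtain $c_{H'}(\psi)\ge2\lambda^*$, a contradiction.

    So there is exactly one spur. Starting from the leaf $v_1\in K$, follow the path $v_1,\dots,v_\ell,r$ in $H'$ to the first further vertex $r$ whose degree is not $2$. Then $\ell\ge3$ and $\Sigma=E(H,r,\ell)$, where $H=H'-\{v_1,\dots,v_\ell\}$ and $\deg_Hr\ne1$.
\end{proof}

\section{Forbidden extensions}\label{sec:forb}

It is enough to prove Theorem~\ref{thm:structure} for $\lambda^*\le\lambda<\lambda'$, so that $0.0198<\eps<0.0213$. Choose $n_0\ge17$ such that, for all $m\ge n_0-1$,
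\begin{equation}\label{eq:num}
    c_1(m)>0.86,\qquad c_2(m)>\frac{\lambda+1}2,\qquad c_3(m)>1.989,\qquad c_4(m)>2.3.
\end{equation}
This is possible by the following values of \eqref{eq:ck}, truncated to four decimal places.

\begin{center}
\begin{tabular}{ccccc}
    & $c_1$ & $c_2$ & $c_3$ & $c_4$\\
    \hline
    $\lambda=\lambda^*$, $m=16$ & 0.8656 & 1.5117 & 1.9897 & 2.3375\\
    $\lambda=\lambda'$, $m\to\infty$ & 0.8645 & 1.5106 & 1.9935 & 2.354\dots
\end{tabular}
\end{center}

Indeed, the first row shows that $n_0=17$ works for $\lambda^*$. In general, the limits as $m\to\infty$ decrease with $\lambda$, and the equation defining $\sigma'$ says that the limit of $c_2$ at $\lambda'$ is exactly $(\lambda'+1)/2$.

In this section, $\Sigma$ satisfies $\lmin(\Sigma)\ge-\lambda$ and contains $L(T)$, where $T$ is a tree on $m\ge n_0-1$ vertices. We abbreviate $c_k(m)$ to $c_k$. Because $T$ is a tree, every vertex outside $L(T)$ has an integer potential, unique up to an additive constant. Switching at the vertex negates its potential. The matrix $C$ of Lemma~\ref{lem:schur}, formed for $X=T$, is positive semidefinite, so every potential has cost at most $\lambda$.

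\begin{lemma}\label{lem:types}
    Up to sign and an additive constant, the potential of a vertex outside $L(T)$ is $0$, $e_i$, $e_i-e_j$, $e_i+e_j$ with $i\ne j$, or $\one_K$ with $|K|=3$.
\end{lemma}

\begin{proof}
    Apply Lemma~\ref{lem:rearrange} to the potential $\phi$, and consider the integer drops $\phi^*_k-\phi^*_{k+1}$. By \eqref{eq:num}, each of $4c_1$, $3c_1$, $c_1+c_2$ and $c_4$ exceeds $\lambda$. So every nonzero drop equals $1$, and there are at most two of them. Two drops must occur at $k=1$ and $k=m-1$. A single drop must occur at $k\le3$ or $k\ge m-3$.
\end{proof}

We call a vertex with potential $e_i\pm e_j$ \emph{regular}, and a vertex with potential $\one_K$, $|K|=3$, a \emph{triple vertex}. By Lemma~\ref{lem:rearrange}, the costs of $e_i-e_j$, $e_i+e_j$ and $\one_K$ are at least $2c_1$, $c_2$ and $c_3$, respectively.

\begin{lemma}\label{lem:pairs}
    If $z'$ is regular and $z\ne z'$ is regular or triple, then $A_{zz'}=\ip{\phi_z}{\phi_{z'}}$. If $z$ is triple, then also $|C_{zz'}|<0.13$.
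\end{lemma}

\begin{proof}
    Put $p_z=\phi_z^\top P\phi_z=|\phi_z|^2-c_T(\phi_z)$. As $C$ and $P$ are positive semidefinite,
    \[
        |A_{zz'}-\ip{\phi_z}{\phi_{z'}}|\le\sqrt{C_{zz}C_{z'z'}}+\sqrt{p_zp_{z'}}.
    \]
    A regular vertex has cost greater than $(\lambda+1)/2$, so it satisfies $C_{zz}<(\lambda-1)/2$ and $p_z<(3-\lambda)/2$. If both vertices are regular, the right side is therefore less than $1$. If $z$ is triple, then
    \[
        |C_{zz'}|\le\sqrt{C_{zz}C_{z'z'}}<\sqrt{0.033\cdot0.511}<0.13\quad\text{and}\quad\sqrt{p_zp_{z'}}<\sqrt{1.011\cdot0.5}<0.72.
    \]
    In both cases the left side is an integer less than $1$.
\end{proof}

To locate the triple vertices, we need a stable form of Lemma~\ref{lem:rearrange}.

\begin{lemma}\label{lem:stable}
    If $|K|=k\in\{2,3\}$ and at least two edges of $T$ leave $K$, then $c_T(\one_K)\ge c_k+\eps c_k^2/2$.
\end{lemma}

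\begin{proof}
    Let $J(g)$ be the expression minimized in \eqref{eq:cost} for the path $P_m$ and $\phi=\one_{[k]}$, and let $g^0$ be its minimizer. Since $B^\top P=\eps GB^\top$ on the path, we have $g^0_k-g^0_{k+1}=\eps c_k$. Expanding $J$ about $g^0$ gives
    \[
        J(g)\ge c_k+\eps^{-1}(g_k-g_{k+1}-\eps c_k)^2.
    \]
    Let $f$ attain $c_T(\one_K)$, order the vertices as in Lemma~\ref{lem:rearrange}, and write $d_k=\eps y$. Then $J(f^*)\ge c_k+\eps(y-c_k)^2$.

    If $K$ consists of the first $k$ vertices, then $m_k\ge2$ in \eqref{eq:gaps}, so $c_T(\one_K)\ge J(f^*)+\eps y^2$. Otherwise $\ip{\one_K}f\le\ip{\one_{[k]}}{f^*}-d_k$, so $c_T(\one_K)\ge J(f^*)+2\eps y$. It remains to note that
    \[
        (y-c_k)^2+y^2\ge c_k^2/2\qquad\text{and}\qquad(y-c_k)^2+2y\ge2c_k-1\ge c_k^2/2,
    \]
    where the last step uses $1\le c_k\le3$.
\end{proof}

\begin{lemma}\label{lem:tip}
    If $m\ge n_0$ and a vertex $z$ has potential $\one_K$ with $|K|=3$, then $K$ is a tip of $T$.
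\end{lemma}

\begin{proof}
    We have $c_3+\eps c_3^2/2>1.989+1.97\eps>\lambda$. By Lemma~\ref{lem:stable}, exactly one edge $kl$ leaves $K$, where $k\in K$. So $K$ induces a path. If $k$ is an end of this path, then $K$ is a tip.

    Otherwise $K=\{i,j,k\}$, where $i$ and $j$ are leaves adjacent to $k$. Switch so that the three edges at $k$ are $x=e_k-e_l$, $x_i=e_k-e_i$ and $x_j=e_k-e_j$. The only neighbor of $z$ in $L(T)$ is $x$, and $A_{zx}=1$. Hence $L(T)-\{x_i,x_j\}$ together with $z$ is a copy of $L(T-j)$, in which $z$ plays the part of $e_k-e_i$. Relative to this copy, the two removed vertices both have potential $e_i+e_k$. The tree $T-j$ has at least $n_0-1$ vertices, so Lemma~\ref{lem:pairs} gives $A_{x_ix_j}=2$, which is impossible.
\end{proof}

\section{Structure of large signed graphs}\label{sec:structure}

We now apply the preceding lemmas to a largest tree.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
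    Let $\Sigma$ be connected, with $\lmin\ge-\lambda$ and tree order $m\ge n_0$. After switching, $\Sigma$ contains $L(T)$ for a tree $T$ on $[m]$, and every other vertex has one of the potentials listed in Lemma~\ref{lem:types}.

    \medskip\noindent\emph{Step 1: every vertex outside $L(T)$ is regular or triple.}
    A vertex with potential $e_i$ could serve as the edge $e_i-e_{m+1}$ of a larger tree, so there is none. Suppose that some vertex has potential $0$. By connectivity, some such vertex $z$ is adjacent to a vertex $z'$ outside $L(T)$ with nonzero potential. Then $C_{zz}=\lambda$ and $C_{zz'}=\pm1$, so
    \[
        c_T(\phi_{z'})\le\lambda-1/\lambda\le1.5+1.25\eps.
    \]
    This is less than $2c_1$ and less than $c_3$. Hence $\phi_{z'}=\one_K$ with $|K|=2$. Since $c_2>1.5+\eps/2$, we have $c_2+\eps c_2^2/2>1.5+1.625\eps$. By Lemma~\ref{lem:stable}, only one edge leaves $K$. So $K=\{i,k\}$, where $i$ is a leaf and $k$ has exactly one other neighbor $l$. The only neighbor of $z'$ in $L(T)$ is the edge $kl$. Up to switching, we may therefore replace the edge $ik$ by $z'$ and use $z$ as a new pendant edge at $i$. This contradicts the maximality of $m$.

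    \medskip
    Let $X$ consist of the edges of $T$ and the potentials of the regular vertices. By Lemma~\ref{lem:pairs}, no two of these vectors are equal or opposite, and the corresponding vertices induce $L(X)$. By the same lemma, a triple vertex has the same potential relative to $X$ as relative to $T$.

    \medskip\noindent\emph{Step 2: if $z$ has potential $\one_K$, $|K|=3$, then $K$ is a tip of $X$.}
    By Lemma~\ref{lem:tip}, $K=\{i,j,k\}$ is a tip of $T$, with edges $ij$, $jk$ and $kl$. We must show that the potential of every regular vertex $z'$ vanishes on $K$.

    Suppose first that $\phi_{z'}=\pm(e_a-e_b)$ with $a\in K$. For every spanning tree $T'$ of $T+ab$, the signed graph $\Sigma$ contains $L(T')$, and $z$ has potential $\one_K$ relative to it. So $K$ is a tip of every such $T'$. If $b\in K$, then $ab=ik$, and deleting $ij$ gives a tree in which $k$ has degree $3$. If $b\notin K$, then the cycle of $T+ab$ contains $ab$, $kl$ and a third edge. Deleting that third edge gives a tree in which two edges leave $K$. Both cases are contradictions.

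    Suppose next that $\phi_{z'}=e_a+e_b$ with $a\in K$. Let $f=P\one_K$, where $P$ is formed for $T$. By truncation in \eqref{eq:cost}, $0\le f\le1$. The equation $BB^\top f=\eps(\one_K-f)$ at $i$ and $j$ gives
    \[
        0\le f(i)-f(j)\le\eps\qquad\text{and}\qquad0\le f(j)-f(k)\le2\eps.
    \]
    Moreover $f(i)+f(j)+f(k)=3-c_T(\one_K)\ge1-\eps$. Hence $f(a)\ge f(k)\ge(1-6\eps)/3>0.29$. But Lemma~\ref{lem:pairs} gives $f(a)+f(b)=C_{zz'}<0.13$, a contradiction.

    \medskip\noindent\emph{Step 3: distinct triple vertices are non-adjacent and have disjoint tips.}
    Let $z$ and $z'$ have potentials $\one_K$ and $\one_{K'}$. Two tips of a tree with more than six vertices are equal or disjoint. If $K=K'$, then \eqref{eq:two} with $s=1$ gives $2\lambda+2\ge4c_3$, which is false. So the tips are disjoint. If $z$ and $z'$ are adjacent, then \eqref{eq:two} with $s=-A_{zz'}$ and Lemma~\ref{lem:rearrange} give
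    \[
        2\lambda-2\ge c_T(\one_K+s\one_{K'})\ge\min(c_6,2c_3).
    \]
    This is also false, because $c_6\ge c_4>2.3$.

    \medskip
    Thus the triple vertices are spurs at disjoint tips of $X$, and $\Sigma$ is a spurred line graph.
\end{proof}

\section{Concluding remarks}\label{sec:open}

\subsection{Unsigned graphs and limit points}

If $H$ is bipartite, orienting its edges from one side to the other makes $L(H)$ the ordinary line graph. If not, a shortest odd cycle of $H$ gives a cycle in $L(H)$ whose signs have product $-1$, and this product is invariant under switching. So the large unsigned graphs in Theorem~\ref{thm:main} come exactly from the bipartite light rooted graphs. This agrees with the form of the infinite families in \cite{AJ}. The non-bipartite light graphs give the new families. They are plentiful: the constant function shows that $\kappa(H,r)\le(\lambda^*-2)|H|$, so every connected rooted graph with at most $7$ vertices and $\deg r\ne1$ is light.

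For $2<\lambda<\lambda^*$, formula \eqref{eq:ck} gives $c_3(n)>\lambda$ for large $n$. By Lemmas~\ref{lem:schur} and~\ref{lem:rearrange}, only finitely many $E(H,r,\ell)$ have $\lmin\ge-\lambda$. Hence only finitely many connected signed graphs have $\lmin\in[-\lambda,-2)$. This recovers, without computer assistance, the fact from \cite{JP25} that smallest eigenvalues have no limit point in $(-\lambda^*,-2)$.

\subsection{Sharpness of the constants}

For $m\ge9$, let $Y_m$ be obtained from $L(P_m)$ by adding two positively adjacent vertices, each with potential $e_1+e_2$. The matrix $C$ has eigenvalues $\lambda-1$ and $\lambda+1-2c_2(m)$. As $\lambda\to2$, we have $c_2(m)\to2-4/m>3/2$, so $\lmin(Y_m)<-2$. A spur lies at distance $3$ from another leaf, whereas the two leaves of $Y_m$ are at distance $m-2$. Hence $Y_m$ is not a spurred line graph. Deleting the vertex $e_1-e_2$ shows that its tree order is at least $m+1$.

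At $\lambda=\lambda'$, we have $c_2(m)<(\lambda'+1)/2$ for every $m$, so $\lmin(Y_m)>-\lambda'$. Thus Theorem~\ref{thm:structure} fails at $\lambda'$. At $\lambda=\lambda^*$, we have $c_2(15)<1.508<(\lambda^*+1)/2$. Thus $Y_{15}$ is an exception in Theorem~\ref{thm:main} of tree order $16$, and $17$ cannot be lowered.

\subsection{The exceptional signed graphs}

By Proposition~\ref{prop:finite}, adding one vertex at a time as in \cite{GJTW26}, and discarding signed graphs with $\lmin\le-\lambda^*$ or tree order at least $17$, is a terminating procedure that finds every exception. We have not carried it out.

A uniform description may also exist. The signed graph $E(H,r,\ell)$ is represented by vectors $e_i-e_j$ and $e_0+e_1+e_2+e_3$ in a Lorentzian space with $\ip{e_0}{e_0}=-1$. It therefore has at most one eigenvalue below $-2$. We do not know whether the exceptions share this property.

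\begin{problem}
    Does every connected signed graph with smallest eigenvalue in $(-\lambda^*,-2)$ have exactly one eigenvalue below $-2$?
\end{problem}

\end{document}
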